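\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{rrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\BC}{\textsc{Betweenness Centrality}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\load}{load}

\title{\bf Betweenness Centrality in Less Than $kn$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bentert et al.\ [ISAAC~'18, JGAA~'20] computed the betweenness centrality of all vertices of an $n$-vertex graph with feedback edge number~$k$ in $O(kn)$ time and space.
We give a deterministic exact algorithm with running time $\Ot(k^{1.08}n^{0.92}+k^{0.995}n)$.
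This is polynomially faster whenever $k=n^{\alpha}$ for a constant $0<\alpha<1$.
A second, combinatorial algorithm needs only linear space and $O(n+\min\{k,n\}\cdot(k+p))$ time, where $p$ is the number of degree-one vertices.
On graphs without such vertices this is $O(n+k^2)$, and the exponent two is optimal under the Strong Exponential Time Hypothesis.
We also show that extending the bound $O(n+k^2)$ to all graphs would give faster algorithms for clique detection, unless the matrix multiplication exponent is two.
Both algorithms reduce the problem to inner products of shifted arrays.
The first one evaluates them with the help of the recent thin matrix product of Alman and Vassilevska Williams.
\end{abstract}

\section{Introduction}

Betweenness centrality, due to Freeman~\cite{Fre77}, ranks the vertices of a network by the share of shortest paths that they carry.
The standard way to compute it is the algorithm of Brandes~\cite{Bra01}, which takes $O(nm)$ time on a graph with $n$ vertices and $m$ edges.
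The task is the following, where $\sigma_{st}$ counts the shortest $s$-$t$-paths and $\sigma_{st}(v)$ counts those that have $v$ as an inner vertex.

\begin{center}
\begin{minipage}{0.95\textwidth}
\BC\\[1mm]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A simple, undirected, unweighted graph $G$.\\
\textbf{Task:} & For every vertex $v$, output $C_B(v)=\sum_{s,t}\sigma_{st}(v)/\sigma_{st}$, where the sum is over all ordered pairs of vertices in a common component.
\end{tabularx}
\end{minipage}
\end{center}

Under the Strong Exponential Time Hypothesis (SETH), the problem has no truly subquadratic algorithm on sparse graphs~\cite{BCH14}; see also~\cite{AGV15,DE16}.
The recent subcubic algorithm for the case of unique shortest paths~\cite{AV26} does not help on sparse graphs either.
Faster algorithms thus have to exploit structure, such as pendant trees and cut vertices~\cite{BGPL12,SSKC12} or split decompositions~\cite{CDP19}.
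Closest to this paper is the work of Bentert, Dittmann, Kellerhals, Nichterlein, and Niedermeier~\cite{BDKNN20}.
Their parameter is the \emph{feedback edge number}~$k$, the number of edges outside a spanning forest, and they solve \BC{} in $O(kn)$ time and space.
To our knowledge, this has remained the best bound in terms of $k$ and~$n$.
They left open whether the superlinear space can be avoided.

Our main result (Theorem~\ref{thm:main}) lowers the running time to
\[
 \Ot\big(k^{1.08}n^{0.92}+k^{0.995}n\big)=\Ot\left(\frac{kn}{\min\{(n/k)^{0.08},\,k^{0.005}\}}\right).
\]
This saves a polynomial factor as soon as both $k$ and $n/k$ are polynomially large.
Neither condition can be dropped, since reading the input takes $\Omega(n)$ time and SETH implies a lower bound of~$k^{2-o(1)}$.
The first term can be brought arbitrarily close to this lower bound: for every $\varepsilon>0$ there is a $\delta>0$ such that $\Ot(k^2(n/k)^{\varepsilon}+k^{1-\delta}n)$ time suffices.

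These algorithms are algebraic and of theoretical interest only.
We also give a combinatorial algorithm with running time $O(n+\min\{k,n\}\cdot(k+p))$, where $p$ is the number of degree-one vertices.
This bound never exceeds $O(kn)$, and the algorithm uses linear space, which answers the question of Bentert et al.
For $p=O(k)$ it takes $O(n+k^2)$ time, so it is linear up to $k=\sqrt n$, and not just for constant~$k$.
A reduction from clique detection indicates that degree-one vertices, although easy to delete, are what prevents the bound $O(n+k^2)$ in general.

We build on several earlier ideas.
From Bentert et al.~\cite{BDKNN20} we take the plan of treating paths of degree-two vertices in pairs and of moving their contribution to their endpoints.
Viewing the distance between two such paths as a minimum of four affine functions is familiar from continuous graphs; see Garijo, M\'arquez, and Silveira~\cite{GMS21}.
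The algebraic speedup comes from the algorithm of Alman and Vassilevska Williams~\cite{AV26} for selected entries of a thin matrix product, which has since been simplified~\cite{KL26} and strengthened~\cite{Maj26}.
That algorithm handles inner products of vectors whose length is a small power of their number.
Our contribution is to express all centralities through $O(k^2)$ shifted and truncated inner products, and to reduce these to the thin case even when the vectors are arbitrarily long.

\paragraph{Notation and model.}
We write $[i,j]$ for the set of integers from $i$ to $j$, $d(s,t)$ for the distance between $s$ and~$t$, and $[x^c]f$ for the coefficient of $x^c$ in a polynomial~$f$.
For an edge or a path~$e$, the number of shortest $s$-$t$-paths containing it is~$\sigma_{st}(e)$.
The notation $\Ot$ hides polylogarithmic factors in the input size.
We use a word RAM that can also add, subtract, multiply, and divide rational numbers at unit cost.
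Path counts can be exponentially large, so the bounds of~\cite{BDKNN20,Bra01} rest on this convention too.
Our speedup does not depend on it: Appendix~\ref{app:precision} shows that words of $O(\log n)$ bits suffice for any inverse-polynomial error.

\paragraph{Paper outline.}
Section~\ref{sec:overview} reduces \BC{} to a problem on arrays.
Section~\ref{sec:requests} solves that problem and ends with the main theorem.
Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusion} lists open questions.
Two proofs are given in the appendix.

\section{Algorithm Overview}\label{sec:overview}

Until the proof of Theorem~\ref{thm:main}, the graph $G$ is connected, so $k=m-n+1$.
It is convenient to work with edges.
The \emph{load} of an edge~$e$ is $\load(e)=\sum_{\{s,t\}}\sigma_{st}(e)/\sigma_{st}$, summed over unordered pairs of distinct vertices.

\begin{observation}\label{obs:load}
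Every vertex $v$ satisfies $C_B(v)=\sum_{e\ni v}\load(e)-(n-1)$.
\end{observation}
\begin{proof}
A path contains two edges at each inner vertex and one edge at each end.
The factor two accounts for the two orders of a pair, and $v$ belongs to $n-1$ unordered pairs.
\end{proof}

\paragraph{Known preprocessing.}
Give every vertex the weight $w(v)=1$ and apply the following rule exhaustively. This takes linear time.

\begin{rrule}[edge version of the rule in~\cite{BGPL12,SSKC12}]\label{rr:leaf}
If $s$ has exactly one neighbor~$v$, then set $\load(\{s,v\})=w(s)(n-w(s))$, add $w(s)$ to $w(v)$, and delete~$s$.
\end{rrule}

The recorded load is correct because the edge is a bridge of $G$ with $w(s)$ vertices on one side.
This settles the case $k=0$, so let $k\ge1$.
The remaining graph $H$ has minimum degree at least two, feedback edge number~$k$, and total weight~$n$.
A deleted vertex reaches $H$ along a unique path, which ends in the vertex that received its weight. Hence
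\begin{equation}\label{eq:weighted}
 \load(e)=\sum_{\{s,t\}\subseteq V(H)} w(s)w(t)\,\frac{\sigma_{st}(e)}{\sigma_{st}}\qquad\text{for all } e\in E(H).
\end{equation}
Call a vertex of $H$ \emph{heavy} if its weight exceeds one.
The trees attached to different heavy vertices are disjoint, and each contains a degree-one vertex of~$G$.
So there are at most $p$ heavy vertices.

\subsection{Dealing with Degree-Two Vertices}

Let $K\subseteq V(H)$ be a nonempty set of \emph{terminals} that contains all vertices of degree at least three in~$H$.
It splits the edges of $H$ into \emph{chains}: paths, possibly closed, whose ends are terminals and whose inner vertices are not.

\begin{lemma}\label{lem:terminals}
In $O(n+m)$ time one can choose at most $6k$ terminals such that
\begin{enumerate}
\item[(i)] there are at most $7k$ chains, each with distinct ends and of length at most $\lceil n/k\rceil$, and
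\item[(ii)] between two inner vertices of a chain, the only shortest path runs inside that chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppressing a degree-two vertex preserves $|E|-|V|$, so there are always $|K|+k-1$ chains.
Since $\sum_v(\deg_H(v)-2)=2k-2$, fewer than $2k$ vertices have degree at least three.
Start with these, or with one arbitrary vertex if $H$ is a cycle.
This gives at most $3k$ initial chains.
On each initial chain of length $\ell\ge2$, make the vertex at position $\lfloor\ell/2\rfloor$ a terminal. Now no chain is closed.
Finally, on each resulting chain, make every $\lceil n/k\rceil$-th inner vertex a terminal.
The last step adds at most $k$ terminals, which proves~(i).

Two inner vertices of a final chain lie in the same half of an initial chain, say of length~$\ell$.
They are thus joined by a subpath with fewer than $\ell/2$ edges.
Any other path between them contains all remaining edges of the initial chain and is longer.
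\end{proof}

We partition $V(H)$ into at most $\min\{13k,n\}$ \emph{parts}.
Each terminal is a part on its own.
For each chain $a_0a_1\dots a_{r+1}$ with $r\ge1$, the set $\{a_1,\dots,a_r\}$ is an \emph{inner part}.
We always write parts as $A=\{a_1,\dots,a_{|A|}\}$ and $B=\{b_1,\dots,b_{|B|}\}$, and we store the prefix sums
\[
 W_A(i)=w(a_1)+\dots+w(a_i),\qquad i\in[0,|A|].
\]
An \emph{exit} $\alpha$ of $A$ consists of a terminal $x_\alpha$ and an offset function~$o_\alpha$.
An inner part has a left exit, with terminal $a_0$ and offset $o_\alpha(i)=i$, and a right exit, with terminal $a_{|A|+1}$ and offset $o_\alpha(i)=|A|+1-i$.
A terminal is its own only exit, with offset zero.

Fix two parts $A\ne B$.
A \emph{route} is a pair $(\alpha,\beta)$ of an exit of $A$ and an exit of~$B$.
Its length at $(i,j)$ is
\[
 o_\alpha(i)+d(x_\alpha,x_\beta)+o_\beta(j).
\]
There are at most four routes.
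For a nonempty set $S$ of routes, the \emph{cell} $R_S$ consists of those $(i,j)\in[1,|A|]\times[1,|B|]$ at which the routes of minimum length are exactly the routes in~$S$.
We define
\[
 \sigma(S)=\sum_{(\alpha,\beta)\in S}\sigma_{x_\alpha x_\beta},\qquad
 z(S)=\frac1{\sigma(S)}\sum_{\substack{(\alpha,\beta)\in S\\ \beta\text{ is a left exit}}}\sigma_{x_\alpha x_\beta},\qquad
 \mu(S)=\sum_{(i,j)\in R_S}w(a_i)w(b_j),
\]
where $\sigma_{xx}=1$. We call $\mu(S)$ the \emph{mass} of the cell.

\begin{observation}\label{obs:routes}
For $(i,j)\in R_S$, the shortest $a_i$-$b_j$-paths correspond bijectively to the choices of a route $(\alpha,\beta)\in S$ and a shortest $x_\alpha$-$x_\beta$-path.
In particular, there are $\sigma(S)$ of them, and a fraction $z(S)$ of them uses the left exit of~$B$.
\end{observation}
\begin{proof}
As $A\neq B$, every $a_i$-$b_j$-path contains a terminal.
Cutting the path at its first and last terminal determines a route and a \emph{middle piece} from $x_\alpha$ to~$x_\beta$.
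Conversely, a route and a middle piece determine a walk.
So $d(a_i,b_j)$ is the minimum length of a route, and the walks of this length are exactly the shortest paths.
\end{proof}

The loads are determined by two families of numbers.
For a vertex $b_j$ of an inner part~$B$, let
\begin{equation}\label{eq:lambda}
 \lambda(b_j)=\sum_{A\ne B}\ \sum_S z(S)\sum_{i:\,(i,j)\in R_S}w(a_i).
\end{equation}
Here and below, $S$ ranges over the nonempty sets of routes of the pair~$(A,B)$.
Thus $\lambda(b_j)$ is the weight outside $B$ that reaches $b_j$ from the left.
For a chain~$C$, let
\[
 \tau(C)=\frac12\sum_A\tau_A(C),\qquad\text{where}\quad
 \tau_A(C)=\sum_{B\ne A}\ \sum_S\frac{\mu(S)}{\sigma(S)}\sum_{(\alpha,\beta)\in S}\sigma_{x_\alpha x_\beta}(C).
\]

\begin{lemma}\label{lem:formula}
Let $C=b_0\dots b_{r+1}$ be a chain, let $B$ be its (possibly empty) set of inner vertices, and let $W=W_B(r)$. Then for all $j\in[0,r]$,
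\begin{align*}
 \load(\{b_j,b_{j+1}\})={}&\tau(C)+W_B(j)\big(W-W_B(j)\big)\\
 &+\sum_{i=j+1}^{r}w(b_i)\lambda(b_i)+\sum_{i=1}^{j}w(b_i)\big(n-W-\lambda(b_i)\big).
\end{align*}
Given $\tau$ and $\lambda$, all centralities can be computed in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Consider~\eqref{eq:weighted} for $e=\{b_j,b_{j+1}\}$.
By Lemma~\ref{lem:terminals}(ii), the pairs within a single part contribute the second term.
For all other pairs, cut each shortest path into three edge-disjoint pieces as in Observation~\ref{obs:routes}.
A middle piece contains $e$ if and only if it contains all of~$C$.
Hence the middle pieces contribute $\tau(C)$; the factor $1/2$ compensates for counting ordered pairs of parts.
An outer piece contains $e$ if and only if it joins some $b_i\in B$ with $i>j$ to the left exit, or some $b_i\in B$ with $i\le j$ to the right exit.
Out of the weight $n-W$ outside~$B$, the amount $\lambda(b_i)$ reaches $b_i$ from the left and the rest from the right.
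This gives the last two terms.
Prefix sums evaluate the formula along the whole chain in linear time, and Observation~\ref{obs:load} yields the centralities.
\end{proof}

Once the masses are known, $\tau$ is obtained by Brandes' accumulation~\cite{Bra01} with general coefficients, as in~\cite{BDKNN20}.
We run it on a graph of size~$O(k)$.

\begin{lemma}\label{lem:skeleton}
Let $A$ be a part.
The distances and the numbers of shortest paths from the exits of $A$ to all terminals can be computed in $O(k)$ time and space.
Given the masses for all pairs $(A,B)$, the same bounds suffice to compute $\tau_A(C)$ for all chains~$C$.
\end{lemma}
\begin{proof}
Once and for all, replace every chain by an edge of the same length.
This gives a multigraph on $K$ with $O(k)$ edges of positive integer length.
Fix an exit $\alpha$ of $A$ and put $x=x_\alpha$.
Thorup's algorithm~\cite{Tho99} finds single-source distances in undirected graphs with positive integer lengths in linear time and space.
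Direct a chain from $y$ to $y'$ if its length is $d(x,y')-d(x,y)$, and discard the chains that receive no direction.
The resulting multigraph is acyclic, and its paths starting in $x$ are the shortest paths from $x$ to the terminals.
One pass in topological order gives all~$\sigma_{xy}$.

For a terminal~$y$, let $f(y)$ be the sum of $\mu(S)/\sigma(S)$ over all $B\ne A$, all $S$, and all $\beta$ with $(\alpha,\beta)\in S$ and $x_\beta=y$.
These sums have $O(k)$ terms in total.
In reverse topological order, compute $g(y)=f(y)+\sum_{y\to y'}g(y')$, with one summand per arc.
Then $g(y)$ is the sum, over all directed paths starting in~$y$, of the value of $f$ at their last vertex.
So $\sum_{y''}f(y'')\sigma_{xy''}(C)$ equals $\sigma_{xy}\,g(y')$ if $C$ is directed from $y$ to~$y'$, and it is zero if $C$ was discarded.
Summing over the at most two exits of $A$ gives~$\tau_A(C)$.
\end{proof}

\subsection{Reducing Cells to Requests}

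It remains to find the masses and the values of~$\lambda$.
Walking along $B$ for every pair $(A,B)$ takes $\Theta(kn)$ time in the worst case.
We first describe the work for one pair by an object of constant size.

\begin{definition}
A \emph{request} is a tuple $(A,B,J,\theta,c,z)$.
Here $A\ne B$ are parts, $J\subseteq[1,|B|]$ is an interval, $\theta\in\{-1,0,1\}$, $c$ is an integer with $\theta j+c\in[0,|A|]$ for all $j\in J$, and $z$ is rational.
Its \emph{value} is
\[
 \sum_{j\in J}W_A(\theta j+c)\,w(b_j).
\]
Its \emph{deposit} at $b_j$ is $z\cdot W_A(\theta j+c)$ for $j\in J$. Its deposit at every other vertex is zero.
\end{definition}

\begin{lemma}\label{lem:requests}
For each pair $A\ne B$, given the distances and path counts between their exits, one can list $O(1)$ requests in constant time such that the following holds.
Each mass of the pair is a known signed sum of the values of these requests.
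For each vertex $b_j$ of an inner part, $\lambda(b_j)$ is the total deposit at $b_j$ of the requests of all pairs.
\end{lemma}
\begin{proof}
The offsets of two exits of $A$ differ by $0$ or by $\pm(2i-|A|-1)$, and similarly for~$B$.
So the lengths of two routes differ by $2\theta_1i+2\theta_2j$ plus a constant, with $\theta_1,\theta_2\in\{-1,0,1\}$.
After rounding, a cell $R_S$ is therefore the set of integer solutions of $O(1)$ inequalities $\theta_1i+\theta_2j\le c$ with integers~$c$.
We include the inequalities $1\le i\le|A|$ and $1\le j\le|B|$.

The inequalities with $\theta_1=0$ confine $j$ to an interval.
Each of the others bounds $i$ from below or from above by a function of the form $\theta j+c$.
Split the interval into $O(1)$ subintervals on each of which the order of these functions is fixed.
On such a subinterval~$J$, one function $\mathrm{lo}$ is the largest lower bound and one function $\mathrm{hi}$ is the smallest upper bound.
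If $\mathrm{lo}>\mathrm{hi}$ on~$J$, then discard~$J$.
Otherwise, for all $j\in J$ we have $1\le\mathrm{lo}(j)\le\mathrm{hi}(j)\le|A|$ and
\[
 \sum_{i:\,(i,j)\in R_S}w(a_i)=W_A(\mathrm{hi}(j))-W_A(\mathrm{lo}(j)-1).
\]
Create two requests with interval~$J$: one for the function $\mathrm{hi}$ with $z=z(S)$, and one for the function $\mathrm{lo}-1$ with $z=-z(S)$.
The differences of their values, summed over all~$J$, give $\mu(S)$.
Their deposits add up to the term of~\eqref{eq:lambda} that belongs to $A$ and~$S$.
\end{proof}

\paragraph{Outline of the algorithm.}
We have arrived at the following four stages.
\begin{enumerate}
\item Apply Reduction Rule~\ref{rr:leaf} and choose the terminals (Lemma~\ref{lem:terminals}).
\item Generate the $O(k^2)$ requests (Lemmata~\ref{lem:skeleton} and~\ref{lem:requests}).
\item Compute the value of each request and the total deposit at each vertex.
\item Derive the masses, then $\tau$, and then the centralities (Lemmata~\ref{lem:requests}, \ref{lem:skeleton}, and~\ref{lem:formula}).
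\end{enumerate}
Stages 1, 2, and 4 take $O(n+k^2)$ time. The next section is about Stage~3.

\section{Dealing with Requests}\label{sec:requests}

We carry out Stage~3 in two ways.
The first treats the requests one at a time and is fast if few vertices are heavy.
The second treats all requests together and works for arbitrary weights.

\subsection{Graphs with few heavy vertices}

Let $p_A$ be the number of heavy vertices in the part~$A$.

\begin{proposition}\label{prop:light}
Using $O(n)$ space and $O(n)$ preprocessing time, one can process requests one by one, returning the value of a request for $(A,B)$ in $O(1+p_A+p_B)$ time.
At the end, all total deposits can be output in $O(n)$ time.
\end{proposition}
\begin{proof}
Store the heavy vertices of each part in order.
The function $W_A(i)-i$ changes only at heavy vertices.
So in $O(1+p_A)$ time we can split $J$ into at most $p_A+1$ intervals on each of which $W_A(\theta j+c)$ is an affine function of~$j$.
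The value of the request is
\[
 \sum_{j\in J}W_A(\theta j+c)+\sum_{j\in J,\ b_j\text{ heavy}}(w(b_j)-1)\,W_A(\theta j+c).
\]
The first sum consists of at most $p_A+1$ arithmetic progressions, and the second has at most $p_B$ terms.

We represent the total deposit at $b_j$ as $s_B(j)\cdot j+t_B(j)$ and store only the differences between consecutive entries of $s_B$ and of~$t_B$.
Adding an affine function on an interval changes at most four stored numbers.
One final pass of prefix sums recovers the deposits.
\end{proof}

\subsection{Graphs with arbitrary weights}

The goal of this subsection is the following.

\begin{proposition}\label{prop:general}
Let $k\le n$. The values and total deposits of $O(k^2)$ requests can be computed in $\Ot(k^{1.08}n^{0.92}+k^{0.995}n)$ time.
For every $\varepsilon\in(0,1]$ there is a $\delta\in(0,1)$ such that they can also be computed in $\Ot(k^2(n/k)^\varepsilon+k^{1-\delta}n)$ time.
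\end{proposition}

We proceed from short inner products to coefficients of long polynomial products, and from there to the values of requests.
The deposits are then obtained by differentiation.
For this last step we need our algorithms in the form of \emph{programs}.
By this we mean straight-line programs that use additions, subtractions, multiplications, and constants from a field~$\F$, and that compute the stated outputs as polynomials in the inputs.
The time for constructing a program also bounds its size.
Outside Appendix~\ref{app:precision}, we only need $\F=\mathbb Q$.

\subsubsection{Short vectors}

\begin{definition}
A triple $(\gamma,q,\eta)$ of positive constants with $\eta\ge\gamma+1$ is \emph{admissible} if the following holds over every field~$\F$.
Given a power of four $D\ge4$, an integer $N\ge D^\eta$, and a list of $Q$ pairs from $[1,N]^2$, one can construct in $\Ot(N^2D^{-\gamma}+QD^q)$ time a program that maps vectors $X_1,\dots,X_N,Y_1,\dots,Y_N\in\F^D$ to the inner products $\langle X_i,Y_j\rangle$ for all listed pairs~$(i,j)$.
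\end{definition}

\begin{lemma}[after Alman and Vassilevska Williams~\cite{AV26}]\label{lem:thin}
The triple $(0.18,\,0.9,\,17)$ is admissible.
For every $q>0$ there is an $\eta$ such that $(3,q,\eta)$ is admissible.
\end{lemma}

The algorithm behind Lemma~\ref{lem:thin} is that of~\cite{AV26}.
As we need it as a program over a field and with our own parameters, Appendix~\ref{app:thin} contains a full proof.

\subsubsection{Long vectors}

Our arrays have length about $n/k$, which may be far larger than their number.
Cutting them into pieces of length~$D$ does not help: the wanted pairs of pieces become so sparse that the term $N^2D^{-\gamma}$ exceeds the naive cost.
Instead, we view arrays as polynomials and reduce them modulo $x^D-i$ for many constants~$i$.
Modulo each of these polynomials there are, up to scalars, only $D$ different shifts.

\begin{lemma}\label{lem:coeff}
Let $(\gamma,q,\eta)$ be admissible, let $D\ge4$ be a power of four, and let $\nu\ge D^\eta$ and $h\ge1$ be integers.
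Put $t=\lceil2h/D\rceil$, and assume that $1,\dots,t$ are distinct in~$\F$.
Given $Q$ triples $(a,b,c)$, one can construct in time
\[
 \Ot\big(t\,(\nu^2D^{1-\gamma}+QD^q)\big)
\]
a program that maps polynomials $f_1,\dots,f_\nu,g_1,\dots,g_\nu$ of degree less than $h$ to the coefficients $[x^c](f_ag_b)$ for all given triples.
\end{lemma}
\begin{proof}
We use fast multipoint evaluation: for $t$ given points, a program that evaluates a polynomial of degree less than $t$ at all of them can be constructed in $\Ot(t)$ time~\cite[Chapter~10]{GG13}.

Consider a triple $(a,b,c)$.
We may assume $0\le c\le2h-2$, as the coefficient is zero otherwise.
Write $c=c'D+r$ with $0\le r<D$, and write
\[
 f_ag_b=\sum_{s=0}^{D-1}x^sP_s(x^D).
\]
Every $P_s$ has degree less than~$t$, and the wanted coefficient is $[y^{c'}]P_r(y)$.
We compute $P_r(1),\dots,P_r(t)$ and interpolate.

\emph{Evaluation.}
Fix $i\in[1,t]$. All remainders in this step are taken modulo $x^D-i$.
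The remainder of $f_ag_b$ is $\sum_sP_s(i)x^s$.
Taking the remainder of a polynomial of degree at most $2D-2$ does not change its coefficient of~$x^{D-1}$.
Write $D-1-r=r_0+r_1\sqrt D$ with $r_0,r_1\in[0,\sqrt D-1]$.
Let $F_{a,r_0}$ be the remainder of $x^{r_0}f_a$, and let $G_{b,r_1}$ be the remainder of $x^{r_1\sqrt D}g_b$.
The polynomials $F_{a,r_0}G_{b,r_1}$ and $x^{D-1-r}\sum_sP_s(i)x^s$ have the same remainder, and both have degree at most $2D-2$.
Comparing their coefficients of $x^{D-1}$ gives
\[
 P_r(i)=\sum_{s=0}^{D-1}[x^s]F_{a,r_0}\cdot[x^{D-1-s}]G_{b,r_1}.
\]
This is an inner product of length~$D$ between a vector indexed by $(a,r_0)$ and a vector indexed by $(b,r_1)$.
There are $N=\nu\sqrt D\ge D^\eta$ vectors of each kind.
By admissibility, the $Q$ inner products for this $i$ cost $\Ot(\nu^2D^{1-\gamma}+QD^q)$.

To form the vectors, write each input polynomial as $\sum_{s<D}x^s\varphi_s(x^D)$ and evaluate every $\varphi_s$ at $1,\dots,t$.
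This yields all $t$ remainders at cost $\Ot(tD)$ per polynomial.
Each shifted remainder costs a further $O(D)$.
The total is $\Ot(tND)$, which is within the claimed bound because $N\ge D^{\gamma+1}$.

\emph{Interpolation.}
Compute $M(y)=\prod_{i=1}^t(y-i)=\sum_jM_jy^j$ and the nonzero constants $M'(1),\dots,M'(t)$ in $\Ot(t)$ time.
Lagrange's formula reads $P_r(y)=\sum_iP_r(i)\,M(y)/\big((y-i)M'(i)\big)$.
Expanding $M(y)/(y-i)=(M(y)-M(i))/(y-i)$, we obtain
\[
 [y^{c'}]P_r=\sum_{i=1}^tP_r(i)\cdot\frac{\sum_{j>c'}M_j\,i^{\,j-c'-1}}{M'(i)}.
\]
The $t$ numerators are the values at $1,\dots,t$ of a single polynomial of degree less than~$t$.
So the $t$ fractions can be computed in $\Ot(t)$ time per triple.
They do not depend on the input polynomials and enter the program as constants.
\end{proof}

\subsubsection{Intervals and deposits}

A request sums over an interval only.
We split this interval into aligned blocks, and we use Lemma~\ref{lem:coeff} for the long ones.

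\begin{lemma}\label{lem:windows}
Let $L$ be a power of two, and assume that $1,\dots,2L$ are distinct in~$\F$.
Let $O(\kappa^2)$ tuples $(a,b,J,c)$ be given, where $a,b\in[1,\kappa]$ and where $J$ and $J+c$ are subintervals of $[0,L-1]$.
A program that maps arrays $u_1,\dots,u_\kappa,v_1,\dots,v_\kappa\in\F^{[0,L-1]}$ to all the sums $\sum_{j\in J}u_a[j+c]\,v_b[j]$ can be constructed
\begin{enumerate}
\item[(i)] in $\Ot(\kappa^2L^{0.92}+\kappa^{1.995}L)$ time, and
\item[(ii)] for every fixed $\varepsilon\in(0,1]$, in $\Ot(\kappa^2L^\varepsilon+\kappa^{2-\delta}L)$ time, where $\delta=\delta(\varepsilon)\in(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a power of two $h\le L$, an \emph{$h$-block} is an interval $[j_0,j_0+h-1]\subseteq[0,L-1]$ with $j_0$ divisible by~$h$.
Partition each $J$ into blocks, at most two of each size.
There are $1+\log_2L$ sizes, so it suffices to bound the cost for the $O(\kappa^2)$ blocks of one size~$h$.
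Direct summation costs $O(\kappa^2h)$.

Alternatively, consider such a block, starting at~$j_0$.
Its shift by $c$ meets at most two $h$-blocks.
The summands with $j+c$ in the block starting at $i_0$ add up to
\[
 [x^{h-1+j_0+c-i_0}]\ \Big(\sum_{i=0}^{h-1}u_a[i_0+i]\,x^i\Big)\Big(\sum_{j=0}^{h-1}v_b[j_0+j]\,x^{h-1-j}\Big).
\]
There are $\nu=\kappa L/h\ge\kappa$ possible polynomials for each factor.
If $(\gamma,q,\eta)$ is admissible and $D\ge4$ is a power of four with $D^\eta\le\kappa$, then Lemma~\ref{lem:coeff} handles the size $h$ at cost
\begin{equation}\label{eq:scale}
 \Ot\Big(\kappa^2\,\Big\lceil\frac{2h}D\Big\rceil\Big(\frac{L^2}{h^2}D^{1-\gamma}+D^q\Big)\Big).
\end{equation}

For~(i), use the triple $(0.18,0.9,17)$.
Let $D\ge 1$ be the largest power of four with $D^{17}\le\kappa$ and $D^{1.09}\le L$.
For $h\le LD^{-0.09}$ we sum directly, at cost $O(\kappa^2LD^{-0.09})$. If $D=1$, this covers all sizes.
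For larger $h$ we have $h>D$ and $L/h<D^{0.09}$, so~\eqref{eq:scale} is
\[
 \Ot\Big(\kappa^2L\cdot\frac Lh\cdot D^{-0.18}+\kappa^2hD^{-0.1}\Big)\le\Ot(\kappa^2LD^{-0.09}).
\]
Since $0.09/17>0.005$ and $0.09/1.09>0.08$, we have $D^{0.09}=\Omega(\min\{\kappa^{0.005},L^{0.08}\})$. This proves~(i).

For~(ii), take an admissible triple $(3,\varepsilon,\eta)$.
If $(8L)^\eta\le\kappa$, then let $D$ be the power of four with $2L\le D<8L$.
For every~$h$, the cost~\eqref{eq:scale} is then $\Ot(\kappa^2(L^2D^{-2}+D^\varepsilon))=\Ot(\kappa^2L^\varepsilon)$.
Otherwise $L>\kappa^{1/\eta}/8$, and the bound in~(i) is $\Ot(\kappa^{2-\delta}L)$ for $\delta=\min\{0.005,\,0.08/\eta\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
A request with $\theta=0$ takes constant time.
Its value is $W_A(c)$ times a difference of two entries of~$W_B$.
Its deposit is constant on $J$ and is recorded as in Proposition~\ref{prop:light}.

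For the other requests, let $L$ be the least power of two exceeding $\lceil n/k\rceil$, so that $L=\Theta(n/k)$.
For each part~$A$, let $u_A$ be the array $W_A$, padded with zeros to length~$L$, and let $\bar u_A[i]=u_A[L-1-i]$ be its reversal.
For each part~$B$, let $v_B[j]=w(b_j)$ for $j\in[1,|B|]$ and $v_B[j]=0$ otherwise.
Add zero arrays to obtain $\kappa=26k$ arrays on each side.
Since
\[
 W_A(j+c)=u_A[j+c]\qquad\text{and}\qquad W_A(-j+c)=\bar u_A[j+L-1-c],
\]
the value of each request~$\rho$ has the form $V_\rho=\sum_{j\in J_\rho}u_{a_\rho}[j+c_\rho]\,v_{B_\rho}[j]$.
Lemma~\ref{lem:windows} gives a program for all $V_\rho$ within the claimed time bounds.

Now regard the array entries as indeterminates, and let $z_\rho$ be the last entry of~$\rho$.
Extend the program by $O(k^2)$ operations so that it computes $\Phi=\sum_\rho z_\rho V_\rho$.
The derivative
\[
 \frac{\partial\Phi}{\partial v_B[j]}=\sum_{\rho:\ B_\rho=B,\ j\in J_\rho}z_\rho\,u_{a_\rho}[j+c_\rho]
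\]
is the total deposit of these requests at~$b_j$.
By the theorem of Baur and Strassen~\cite{BS83}, a program for a polynomial can be turned in linear time into a program for all its first partial derivatives.
Running the two programs on the actual arrays gives all values and all total deposits.
\end{proof}

\subsection{Algorithm summary}

\begin{theorem}\label{thm:main}
On graphs with $n$ vertices, $m$ edges, feedback edge number $k\ge1$, and $p$ vertices of degree one, \BC{} can be solved deterministically
\begin{enumerate}
\item[(a)] in $\Ot(k^{1.08}n^{0.92}+k^{0.995}n)$ time;
\item[(b)] for every fixed $\varepsilon\in(0,1]$, in $\Ot(k^2(n/k)^\varepsilon+k^{1-\delta}n)$ time, where $\delta=\delta(\varepsilon)>0$;
\item[(c)] in $O(n+\min\{k,n\}\cdot(k+p))$ time and $O(n+m)$ space.
\end{enumerate}
\end{theorem}
\begin{proof}
First let $G$ be connected.
The four stages of Section~\ref{sec:overview} are correct by Lemmata~\ref{lem:formula} to~\ref{lem:requests}.

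For~(c), we interleave Stages 2 to 4 and treat one part $A$ at a time.
We generate the requests of all pairs $(A,B)$, pass them to Proposition~\ref{prop:light}, derive the masses, and add $\tau_A/2$ to~$\tau$.
By Lemmata~\ref{lem:skeleton} and~\ref{lem:requests}, this takes $O(k+\sum_B(1+p_A+p_B))$ time and $O(k)$ working space, which is then reused.
There are at most $\min\{13k,n\}$ parts, and $\sum_Ap_A\le p$.
So all parts together take $O(\min\{k,n\}\cdot(k+p))$ time.
Stage~1, the output of the deposits, and Lemma~\ref{lem:formula} need $O(n+m)=O(n+k)$ time and space.

For~(a) and~(b) with $k\le n$, use Proposition~\ref{prop:general} for Stage~3.
Its bounds dominate the $O(n+k^2)$ time of the other stages.
For $k>n$, both bounds are at least~$kn$, and~(c) applies.

If $G$ is disconnected, then we treat each component separately, spending linear time on those that are trees.
Each term in the three time bounds is nondecreasing in all parameters and grows at least linearly in $n$, in $k$, or in $k+p$.
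Hence the sum over the components stays within the stated bound.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The \emph{Wiener index} $\mathrm{WI}(G)$ of a connected graph is the sum of the distances over all unordered pairs of vertices.
A shortest $s$-$t$-path has $d(s,t)-1$ inner vertices, so
\begin{equation}\label{eq:wiener}
 \sum_vC_B(v)=2\,\mathrm{WI}(G)-n(n-1).
\end{equation}
We first record that the term $k^2$ is needed.
This is essentially known~\cite{BCH14}; the graph is that of Roditty and Vassilevska Williams~\cite{RV13}.

\begin{proposition}\label{prop:seth}
Unless SETH fails, there is no $\varepsilon>0$ for which \BC{} can be solved in $O(n+k^{2-\varepsilon})$ time, even if $p=0$.
\end{proposition}
\begin{proof}
Take two sets of $N$ nonzero Boolean vectors of dimension $\lceil\log^2N\rceil$.
Under SETH, deciding whether a vector of the first set is orthogonal to one of the second takes $N^{2-o(1)}$ time~\cite{Wil05}.
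Create a vertex for each vector and each coordinate, and join each vector to the coordinates in its support.
Add two adjacent hubs, both adjacent to all coordinates.
Join the first hub to the first set of vectors and the second hub to the second set.
Then $p=0$ and $n,k=\Ot(N)$.
Orthogonal vectors from different sets are at distance three, and all other nonadjacent pairs are at distance two.
So~\eqref{eq:wiener} reveals the number of orthogonal pairs.
\end{proof}

Adding a long cycle as a separate component shows that $k^{2-o(1)}$ time is also needed when $k=n^{\alpha+o(1)}$, for any fixed $\alpha\in(0,1)$.
For $p=0$, Theorem~\ref{thm:main}(c) is thus optimal up to subpolynomial factors in this whole range.
With degree-one vertices, one can encode more.

\begin{proposition}\label{prop:clique}
Fix an integer $r\ge1$.
Deciding whether an $N$-vertex graph has a clique on $3r$ vertices reduces in $O(N^{2r})$ time to six instances of \BC{} with $n=O(N^{2r})$ and $k=O(N^{r+1})$.
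\end{proposition}
\begin{proof}
Let $T_0,\dots,T_{L-1}$ be the $r$-cliques of the given graph, where we may assume $L\ge1$.
Put $z_{xy}=1$ if $T_x\cup T_y$ is a clique on $2r$ vertices, and $z_{xy}=0$ otherwise.
We have to decide whether $Z=\sum_{x,y,i}z_{xy}z_{xi}z_{yi}$ is positive.

Build a graph $G_\emptyset$ as follows.
For each $x\in[0,L-1]$, take two paths $a^x_0\dots a^x_L$ and $b^x_0\dots b^x_L$.
Add a hub adjacent to all~$a^x_0$, a hub adjacent to all~$b^x_0$, and an edge between these two hubs.
Add a third hub adjacent to all $a^x_L$ and all~$b^x_L$.
For each vertex $v$ of the given graph, add a vertex~$c_v$.
Join it to $a^x_0$ if $v\in T_x$, and to $b^y_0$ if $v$ is not a common neighbor of all vertices of~$T_y$.
Discard isolated vertices.
Deleting the $O(LN)$ edges at the third hub and at the vertices $c_v$ leaves a forest.
So $n=O(N^{2r})$ and $k=O(N^{r+1})$.

The vertices $a^x_0$ and $b^y_0$ have a common neighbor if and only if $z_{xy}=0$.
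Hence $d(a^x_0,b^y_0)=2+z_{xy}$.
Moreover, $d(a^x_L,b^y_L)=2$, while $d(a^x_0,b^y_L)$ and $d(a^x_L,b^y_0)$ are at least $L+2$.
With $\phi(s)=\min\{s,2L-s\}+2$, it follows that
\begin{equation}\label{eq:gadget}
 d(a^x_i,b^y_j)=\min\{i+j+2+z_{xy},\ 2L-i-j+2\}
 =\phi(i+j)+\begin{cases}z_{xy}&\text{if }i+j<L,\\0&\text{otherwise.}\end{cases}
\end{equation}
Define
\[
 U=\{a^x_i: z_{xi}=1\},\qquad U'=\{a^x_{i+1}: z_{xi}=1\},\qquad V=\{b^y_{L-1-i}: z_{yi}=1\},
\]
and let $\Delta(U,V)=\sum_{u\in U,v\in V}d(u,v)$.
Increasing $i$ by one changes the last term of~\eqref{eq:gadget} only if $i+j=L-1$. Therefore
\[
 \Delta(U,V)-\Delta(U',V)=Z+\sum_{a^x_i\in U,\ b^y_j\in V}\big(\phi(i+j)-\phi(i+j+1)\big).
\]
The last sum can be computed in $O(L^2)$ time by grouping $U$ and $V$ according to their lower indices.

Finally, let $G_X$ arise from $G_\emptyset$ by attaching a new degree-one vertex to each vertex in~$X$.
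This does not change~$k$ and at most doubles~$n$. We have
\[
 \mathrm{WI}(G_{U\cup V})-\mathrm{WI}(G_U)-\mathrm{WI}(G_V)+\mathrm{WI}(G_\emptyset)=\Delta(U,V)+2|U||V|,
\]
and likewise for~$U'$.
By~\eqref{eq:wiener}, the centralities in these six graphs determine~$Z$.
\end{proof}

Proposition~\ref{prop:clique} has two consequences; see~\cite{ABV15} for the hypotheses on clique detection involved.
First, a running time of $(n+k^2)^{1+o(1)}$ on all graphs would detect $3r$-cliques in $N^{2r+2+o(1)}$ time.
Unless the matrix multiplication exponent $\omega$ equals two, this beats the $N^{\omega r+o(1)}$ bound of Ne\v{s}et\v{r}il and Poljak~\cite{NP85} for large~$r$.
Second, any running time $\Ot(k^{1+\delta}n^{1-\delta}+k^{1-\delta}n)$ with fixed $\delta\in(0,1)$ detects $3r$-cliques in $\Ot(N^{3r+1-\delta(r-1)})$ time.
For large~$r$ this is polynomially faster than exhaustive search.
A combinatorial algorithm with the bound of Theorem~\ref{thm:main}(a) would thus refute the Combinatorial Clique Hypothesis.

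\section{Conclusion}\label{sec:conclusion}

The $O(kn)$ bound for \BC{} can be improved by a polynomial factor whenever $k$ and $n/k$ are polynomially large, and it can always be met in linear space.
For graphs with $O(k)$ degree-one vertices, the bound $O(n+k^2)$ is essentially tight under SETH.
For general graphs, a wide gap remains: at $k=\sqrt n$ our algorithm takes $\Ot(k^{2.995})$ time, while Proposition~\ref{prop:clique} only gives evidence against exponents below~$\omega$.
We have not optimized our exponents, and better admissible triples, perhaps from the identity used in~\cite{Maj26}, can be inserted directly into~\eqref{eq:scale}.
Larger gains might come from the fact that the $O(k^2)$ shifts are determined by only $O(k)$ chain lengths, which we do not exploit.
It is also open whether the polynomial speedup and linear space can be achieved together on all graphs.

\appendix

\section{Proof of Lemma~\ref{lem:thin}}\label{app:thin}

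We follow the method of Alman and Vassilevska Williams~\cite{AV26}, who prune Coppersmith's algorithm~\cite{Cop82} built on an identity of Sch\"onhage~\cite{Sch81}.
Let $D=4^r$ and $\ell=cr$.
The integer $c\ge19$ and a number $\xi\in(0,1)$ are constants that we choose at the end.
Note that $\ell=O(\log N)$.

\paragraph{The identity.}
There are seven left variables: the \emph{outer} variables $x_1,x_2,x_3$ and the \emph{inner} variables $u_{ij}$ with $i,j\in\{1,2\}$.
The seven right variables $y_j$ and $v_{ij}$ are named in the same way.
For $i,j\in\{1,2\}$, abbreviate
\[
 u_{3j}=-u_{1j}-u_{2j},\qquad v_{i3}=-v_{i1}-v_{i2},\qquad u_{i3}=u_{33}=v_{3j}=v_{33}=0.
\]
Let $\Pi=[1,3]^2\cup\{*\}$, and define the linear forms
\[
 \varphi_{ij}=x_i+u_{ij},\qquad\psi_{ij}=y_j+v_{ij},\qquad\varphi_*=-(x_1+x_2+x_3),\qquad\psi_*=y_1+y_2+y_3.
\]
The columns of $(u_{ij})$ and the rows of $(v_{ij})$ sum to zero. Therefore
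\begin{equation}\label{eq:schoenhage}
 \sum_{\pi\in\Pi}\varphi_\pi\psi_\pi=\sum_{i,j\in\{1,2\}}u_{ij}v_{ij}.
\end{equation}
We write $\varphi_\pi(s)$ for the coefficient of the variable $s$ in~$\varphi_\pi$, and likewise for~$\psi_\pi$.

\paragraph{Encoding.}
Put
\[
 M=\binom\ell r9^{\ell-r},\qquad R=\Big\lfloor\binom\ell r^{1/2}\Big\rfloor,\qquad T=R\cdot3^{\ell-r}.
\]
Then $M/4\le T^2\le M\le10^\ell$.
Fix distinct $r$-element sets $Z_{gh}\subseteq[1,\ell]$ for $g,h\in[1,R]$.
Split each of the two lists of vectors into $\lceil N/T\rceil$ \emph{bands} of $T$ vectors, padding with zero vectors.
Index the vectors of a band by pairs $(g,\iota)\in[1,R]\times[1,3]^{\ell-r}$, and index their $D$ coordinates by $\chi\in(\{1,2\}^2)^r$.

Consider words of length $\ell$ over the left variables.
A word with exactly $r$ inner letters is described by a triple $(Z,\iota,\chi)$.
Here $Z$ is the set of positions of the inner letters, while $\iota$ and $\chi$ list the indices of the outer and of the inner letters in order.
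Words over the right variables are described in the same way.
For a left band and a right band, define arrays indexed by words through
\[
 \mathbf X(Z_{gh},\iota,\chi)=X_{g,\iota}[\chi],\qquad\mathbf Y(Z_{gh},\iota',\chi)=Y_{h,\iota'}[\chi]\qquad(g,h\in[1,R]),
\]
with all other entries zero.
For $\pi\in\Pi^\ell$, let
\[
 \widehat{\mathbf X}(\pi)=\sum_s\mathbf X(s)\prod_{e=1}^\ell\varphi_{\pi_e}(s_e),\qquad
 \widehat{\mathbf Y}(\pi)=\sum_{s'}\mathbf Y(s')\prod_{e=1}^\ell\psi_{\pi_e}(s'_e).
\]
Each of these arrays depends on only one band.
It is computed in $\Ot(10^\ell)$ time by transforming one position after the other.

\paragraph{Decoding.}
For words in $\Pi^\ell$, write $\pi'\preceq\pi$ if $\pi'$ agrees with $\pi$ wherever $\pi$ has no star.
To the pair of vectors $X_{g,\iota}$ and $Y_{h,\iota'}$ assign the word $\pi$ that has stars exactly at $Z_{gh}$ and whose other letters are $(\iota_1,\iota'_1),(\iota_2,\iota'_2),\dots$ in order.
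We claim that
\begin{equation}\label{eq:decode}
 \sum_{\pi'\preceq\pi}\widehat{\mathbf X}(\pi')\widehat{\mathbf Y}(\pi')=\langle X_{g,\iota},Y_{h,\iota'}\rangle.
\end{equation}
On the left, the coefficient of $\mathbf X(s)\mathbf Y(s')$ is a product with one factor per position~$e$.
For $e\in Z_{gh}$, by~\eqref{eq:schoenhage}, the factor is one if $(s_e,s'_e)=(u_{ij},v_{ij})$ for some $i,j$, and zero otherwise.
The arrays $\mathbf X$ and $\mathbf Y$ are supported on words with exactly $r$ inner letters.
So in a nonzero term, $s$ and $s'$ have outer letters at all other positions.
At such a position, with $\pi_e=(i,j)$, the factor is one if $(s_e,s'_e)=(x_i,y_j)$, and zero otherwise.
The remaining terms are those with $s=(Z_{gh},\iota,\chi)$ and $s'=(Z_{gh},\iota',\chi)$ for a common~$\chi$. This proves~\eqref{eq:decode}.

Sort the listed pairs by their bands.
For two bands that contain a listed pair, let $\mathcal D$ be the set of all $\pi'$ such that $\pi'\preceq\pi$ for the word $\pi$ of some listed pair in these bands.
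We enumerate $\mathcal D$ in $\Ot(|\mathcal D|)$ time by replacing one star at a time and keeping the visited words in a search tree.
The sums~\eqref{eq:decode} are then computed by a trimmed zeta transform (compare~\cite{BHKK10}).
For $\pi\in\mathcal D$, put $F_0(\pi)=\widehat{\mathbf X}(\pi)\widehat{\mathbf Y}(\pi)$.
For $e=1,\dots,\ell$, put $F_e(\pi)=F_{e-1}(\pi)$ if $\pi_e\ne*$.
If $\pi_e=*$, let $F_e(\pi)$ be the sum of $F_{e-1}$ over the ten words that agree with $\pi$ outside position~$e$; all of them lie in~$\mathcal D$.
By induction, $F_e(\pi)$ is the sum of $F_0(\pi')$ over those $\pi'\preceq\pi$ that agree with $\pi$ after position~$e$.
So $F_\ell$ contains the wanted inner products, at a cost of $\Ot(|\mathcal D|)$.

\paragraph{Running time.}
Define
\[
 \Gamma_1=\sum_{j<\xi r}\binom rj9^j,\qquad\Gamma_2=\sum_{j\le(1-\xi)r}\binom\ell j9^{\ell-j}.
\]
A word of $\mathcal D$ with more than $(1-\xi)r$ stars arises from the word of a listed pair by replacing fewer than $\xi r$ stars.
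Each listed pair gives at most $\Gamma_1$ such words.
Apart from these, $\mathcal D$ contains at most $\Gamma_2$ words.
If $N\ge T$, then there are $O(N/\sqrt M)$ bands, and the total time is
\begin{equation}\label{eq:thintime}
 \Ot\Big(N\cdot\frac{10^\ell}{\sqrt M}+Q\,\Gamma_1+N^2\cdot\frac{\Gamma_2}M\Big).
\end{equation}
The sequence of arithmetic operations does not depend on the entries of the vectors and uses only integer constants.
It is therefore a program over every field.

For all $x,y\in(0,1]$, the binomial theorem gives
\begin{equation}\label{eq:tails}
 \Gamma_1\le x^{-\xi r}(1+9x)^r\qquad\text{and}\qquad\Gamma_2\le y^{-(1-\xi)r}(9+y)^\ell.
\end{equation}

\paragraph{The triple $(0.18,0.9,17)$.}
Take $c=19$ and $\xi=0.29$.
The term $\binom\ell r18^{\ell-r}$ is the largest of the $\ell+1$ terms in the expansion of $(1+18)^\ell$.
Hence $M\ge(2\cdot9.5^{19})^r/(\ell+1)$.
With $x=1/22$ and $y=0.35$ in~\eqref{eq:tails}, we get
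\begin{align*}
 \Gamma_1&\le\big(22^{0.29}\cdot31/22\big)^r\le3.46^r\le D^{0.9},\\
 \frac{\Gamma_2}{(\ell+1)M}&\le\Big(\tfrac12\cdot0.35^{-0.71}\cdot(9.35/9.5)^{19}\Big)^r\le0.779^r\le D^{-0.18},\\
 \frac{10^\ell}{\sqrt{(\ell+1)M}}&\le\Big(10^{19}\big/\sqrt{2\cdot9.5^{19}}\Big)^r\le(3.7\cdot10^9)^r\le D^{16}.
\end{align*}
Moreover, $T\le10^{9.5r}\le D^{16}$.
For $N\ge D^{17}$ we thus have $N\ge T$ and $ND^{16}\le N^2/D$.
So~\eqref{eq:thintime} is $\Ot(N^2D^{-0.18}+QD^{0.9})$.

\paragraph{The triples $(3,q,\eta)$.}
The expression $\xi^{-\xi}(1+9\xi)$ tends to one as $\xi\to0$.
Choose $\xi$ so that it is at most~$4^q$.
Then~\eqref{eq:tails} with $x=\xi$ gives $\Gamma_1\le D^q$.
Put $M_j=\binom\ell j9^{\ell-j}$, so that $M=M_r$. For $1\le j\le r$,
\[
 \frac{M_{j-1}}{M_j}=\frac{9j}{\ell-j+1}\le\frac9{c-1}\le\frac12.
\]
Hence $\Gamma_2/M\le2(9/(c-1))^{\xi r}$, which is at most $2D^{-3}$ for a sufficiently large constant~$c$.
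Finally, set $\eta=2c+3$.
For $N\ge D^\eta$ we have $T\le10^\ell\le D^{2c}\le ND^{-3}$.
So~\eqref{eq:thintime} is $\Ot(N^2D^{-3}+QD^q)$.\qed

\section{Computing with Short Words}\label{app:precision}

\begin{proposition}
Fix $c>0$.
For connected graphs with $1\le k\le n$, all centralities can be computed up to an additive error of $n^{-c}$ within the time bounds of Theorem~\ref{thm:main}(a) and~(b), using only operations on words of $O(\log n)$ bits.
\end{proposition}
\begin{proof}
Let $b=\lceil c'\log_2n\rceil$ for a large constant~$c'$.
Weights, distances, values of requests, and masses are integers of size $n^{O(1)}$, and we keep them exact.
We store the path counts, the numbers $\sigma(S)$ and~$z(S)$, the numbers $f$ and $g$ from Lemma~\ref{lem:skeleton}, and $\tau$ in floating point with $b$-bit mantissas.
Path counts are at most~$2^m$, so the exponents have $O(\log n)$ bits.
All these numbers are computed in a constant number of rounds.
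Each round consists either of $n^{O(1)}$ additions of nonnegative numbers or of one multiplication or division per number.
Their relative errors are therefore at most $n^{O(1)}2^{-b}$, where the exponent of $n$ does not depend on~$c'$.

Round each $z(S)$ to a multiple of $2^{-b}$ and multiply it by~$2^b$.
The outputs of Proposition~\ref{prop:general} are now integers of absolute value at most $2^bn^{O(1)}$.
They are given by polynomials with integer coefficients in the array entries and the scaled numbers~$z$.
Since $L\le2n$, the proof of that proposition works over $\F_P$ for every prime $P>4n$ and yields these integers modulo~$P$.
We run it for a sufficiently large constant number of the smallest such primes.
These primes have size $O(n)$ and are found by a sieve in $\Ot(n)$ time, and each field operation takes $O(\log n)$ time.
The Chinese remainder theorem then recovers the outputs exactly.

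As $z(S)\le1$ and $\tau(C)\le n^2$, we obtain $\lambda$ and $\tau$ with additive error $n^{O(1)}2^{-b}$.
Round them to multiples of~$2^{-b}$ and evaluate the formulas of Lemma~\ref{lem:formula} and Observation~\ref{obs:load} exactly.
Each centrality is an affine function of $\lambda$ and $\tau$ whose coefficients have total absolute value $n^{O(1)}$.
The final error is thus $n^{O(1)}2^{-b}$, which is at most $n^{-c}$ if $c'$ is large enough.
\end{proof}

\end{document}
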